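\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcounter{saetning}
\newtheorem{theo}[saetning]{Theorem}
\newtheorem{coro}[saetning]{Corollary}
\newtheorem{lemm}[saetning]{Lemma}
\newtheorem{prop}[saetning]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lge}{\log\tfrac{1}{\epsilon}}

\title{Every numbers-on-foreheads game has a tower height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
How large must the values of some random increasing sequences be, if prescribed subsequences are to have the same distribution up to an error $\epsilon$? When all subsequences of equal length must look alike, the answer is known to be a tower of exponentials in $\frac1\epsilon$.

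We answer the question for every finite system of rational linear conditions on the distributions of subsequences. If the error can be made arbitrarily small, then either bounded values suffice, or the values needed are a tower of $h$ $2$'s with $(\lge)^{\Theta(1)}$ on top, for an integer $h\geq 0$ that can be computed from the system. This classifies the time needed to implement any finite extensive form game with perfect recall on players who have clocks. It also classifies the advantage of seeing numbers, rather than comparisons, in any finite online ordinal problem. The exponent on top is not always $1$: we give a four-player game that needs time $2^{\Theta((\log(1/\epsilon))^2)}$.

\section{Introduction}

A dealer secretly writes down $n$ different numbers between $1$ and $N$. A gambler is shown some of them, makes a move, is perhaps shown some more, and so on. His payoff depends on his moves and on the ranks of the numbers, but not on their values. The values still help him, since a number close to $N$ is likely to be the largest. How large must $N$ be before the dealer can make this help worth at most $\epsilon$?

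Jakobsen~\cite{NoF} answered this for the game where the gambler sees all numbers but one and bets on the rank of the missing one. The answer is a tower of $n-2$ $2$'s with $\Theta(\frac1\epsilon)$ on top. His motivation was that the players of an extensive form game can learn something from the times at which they are asked to move. Jakobsen, S\o rensen and Conitzer~\cite{Time} characterised the games that can be timed without such a leak. They also showed that every game with perfect recall can be timed with a leak of $\epsilon$, and that the time needed can be a tower of any height. Gravin, Sun and Tang~\cite{GST} came to the dealer's question from online algorithms, and called the least $N$ the \emph{cardinal complexity} of the problem. They proved tower bounds for a die guessing game, and an upper bound polynomial in $\frac1\epsilon$ for the game of googol.

These results describe the worst case and some examples. They do not tell us what a given game costs, or even that the cost is a tower. It might lie strictly between two consecutive towers, or move back and forth between them as $\epsilon\to0$. We show that this never happens. For every game of either kind, the least $N$ is bounded or satisfies
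\begin{equation}\label{eq:height}
N(\epsilon)=\exp_2^{h}\left(\left(\lge\right)^{\Theta(1)}\right)
\end{equation}
for an integer $h$, where $\exp_2^h$ is a tower of $h$ $2$'s. There is an algorithm that finds $h$. We say that a function satisfying (\ref{eq:height}) \emph{has height $h$}. Thus powers of $\frac1\epsilon$ have height $1$, the function $2^{1/\epsilon}$ has height $2$, and Jakobsen's game has height $n-1$. One might hope to replace the exponent $\Theta(1)$ by $1$, but we show that this is impossible, already for a game where four players move twice each.

Both kinds of game are special cases of systems of linear equations between marginals of measures on increasing tuples, and we prove the classification for all such systems. Replacing a tuple by the binary places where its consecutive entries first differ gives a derived system with shorter tuples, whose cost is roughly the logarithm of the original cost. This is the function from the stepping-up lemma of Erd\H os, Hajnal and Rado~\cite{EHR}, and logarithms of gaps play a similar role in~\cite{NoF}. The difficulty is at the last step of the recursion, where we need a gap theorem: the least error in the range $[N]$ is either at least $2^{-(\log N)^{O(1)}}$ or at most $2^{-N^{\Omega(1)}}$. To prove it we keep only the low moments of the binary digits, in the spirit of Sherali and Adams~\cite{SA}. We then use negative probabilities to turn any solution of this relaxation into a true solution with exponential tails.

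The closest classification we know of is that of Avart, Kay, Reiher and R\"odl~\cite{AKRR}. They showed that a graph on the $k$-subsets of $[N]$ defined by one order type has an iterated logarithm as its chromatic number, up to a constant factor. Systems like ours have also been studied in automata theory, where the question is whether an exact solution exists. See Hofman and Lasota~\cite{HL} and Blondin et al.~\cite{BFLP} for ordered data when each equation concerns one datum, and Ghosh, Hofman and Lasota~\cite{GHL} for unordered data.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$, and $\exp_2^h$ and $\log^h$ are the $h$-fold iterates of $x\mapsto 2^x$ and $\log$, with $h=0$ giving the identity. Constants in the $O$, $\Omega$ and $\Theta$ notation may depend on the game or system. Asymptotic statements are for large $N$ or $L$ and small $\epsilon$.

A \emph{tuple} is a strictly increasing finite sequence. For a sequence $x$ of length $n$ and $S\subseteq[n]$, we let $x_S$ be the subsequence indexed by $S$, and $x_{-i}=x_{[n]\setminus\{i\}}$. For a measure $\mu$ on sequences, $\mu_S$ is the corresponding marginal. The norm $\|\cdot\|$ is the $\ell^1$-norm. Two random variables are \emph{$\epsilon$-indistinguishable} if their total variation distance is at most $\epsilon$.

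If the $X_{-i}$ are pairwise $\epsilon$-indistinguishable, then any two subsequences of $X$ of equal length are $O(\epsilon)$-indistinguishable, as one sees by moving one index at a time. We use the following result.

\begin{theo}[Jakobsen~\cite{NoF}]\label{theo:jak}
Fix $n\geq2$. The least $N$ for which there is a random $n$-tuple $X$ in $[N]$ with $X_{-1},\dots,X_{-n}$ pairwise $\epsilon$-indistinguishable is $\exp_2^{n-2}(\Theta(\frac1\epsilon))$.
\end{theo}

\subsection{Paper outline}
Section~\ref{sec:games} defines systems and translates the games into them. Section~\ref{sec:props} introduces the derived system and the relaxation. Section~\ref{sec:construction} contains the two constructions, and in Section~\ref{sec:lower} we match them with lower bounds and obtain the classification. Section~\ref{sec:computing} shows how to compute the height, and Section~\ref{sec:top} gives the examples with exponent $2$.

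\section{Relation between games and linear systems}\label{sec:games}

A \emph{label set} is a finite set $P$ in which each element $p$ has a length $|p|\geq0$. For a linearly ordered set $I$, let $P[I]$ be the set of pairs $(p,x)$ where $x$ is a $|p|$-tuple in $I$. We write $P[N]$ when $I=[N]$, and identify each element of $P[I]$ with the unit mass at that element. A \emph{natural map} from $P$ to another label set $Q$ is a linear map on signed measures given by
\[
A(p,x)=\sum_{q\in Q}\ \sum_{S\subseteq[|p|],\ |S|=|q|}a_{p,q,S}\,(q,x_S),
\]
with rational coefficients that do not depend on $x$ or $I$. It commutes with the action of every increasing injection $I\to I'$, and $\|A\mu\|=O(\|\mu\|)$.

\begin{defi}
A \emph{system} $T=(A,b)$ consists of a natural map $A$ from $P$ to $Q$, and a rational vector $b$ supported on the labels of length $0$ in $Q$. Its \emph{width} is the largest length of a label. Its \emph{error} is
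\[
e_T(N)=\min\{\|A\mu-b\| : \mu\geq0\text{ on }P[N]\}.
\]
The system is \emph{consistent} if $e_T(N)\to0$.
\end{defi}

The error is non-increasing in $N$. We can express inequalities by adding slack measures, and signed unknowns as differences of non-negative ones. The \emph{blind version} of $T$ is the finite system $\sum_{p,S}a_{p,q,S}m_p=b_q$ in unknown numbers $m_p\geq0$.

\begin{prop}\label{prop:blind}
A system is consistent if and only if its blind version has a solution.
\end{prop}
\begin{proof}
The total masses of $\mu$ violate the blind version by at most $\|A\mu-b\|$, and a finite linear program attains its optimum. Conversely, take a solution $(m_p)$ and a sufficiently long random tuple $X$ from Theorem~\ref{theo:jak}. Giving the label $p$ the measure $m_p$ times the law of $X_{[|p|]}$ gives error $O(\epsilon)$.
\end{proof}

Next we recall the definition of timing from~\cite{Time}. We use integer times, which makes no difference after rounding.

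\begin{defi}
Let $\Gamma$ be a finite extensive form game with perfect recall. A \emph{timing} in $[N]$ is a random labelling of the nodes by times in $[N]$, increasing along each path from the root. The \emph{timing information} at a player's node is the tuple of times of that player's nodes on the path up to and including it. The timing is an \emph{$\epsilon$-timing} if the timing information at any two nodes in the same information set is $\epsilon$-indistinguishable. We let $t_\Gamma(N)$ be the least $\epsilon$ for which there is an $\epsilon$-timing in $[N]$, and $N_\Gamma(\epsilon)$ the least $N$. The game is \emph{exactly timeable} if it has a $0$-timing.
\end{defi}

\begin{prop}\label{prop:timing}
Let $D$ be the largest number of nodes on a path from the root of $\Gamma$. We can compute a consistent system $T$ of width $D$ with $e_T(N)=O(t_\Gamma(N))$ and $t_\Gamma(N+D)=O(e_T(N))$.
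\end{prop}
\begin{proof}
For each node $v$ take an unknown measure $\mu_v$, representing the times on the path to $v$. We require that the measure at the root has mass $1$, that deleting the last coordinate of $\mu_v$ gives the measure at the parent of $v$, and that nodes in the same information set have equal marginals on the player's nodes. The blind version is solved by making all masses $1$, and an $\epsilon$-timing gives error $O(\epsilon)$.

Conversely, suppose the error $\epsilon$ is small. All masses are then $1+O(\epsilon)$, so we may assume they are $1$. Choose times from the root downwards. At $v$, use the conditional law under $\mu_v$ given the earlier times on the path. If these times have probability zero under $\mu_v$, use the parent's time plus one. All times lie in $[N+D]$. By induction along the path, the law of the times up to $v$ is within $O(\epsilon)$ of $\mu_v$, so we have an $O(\epsilon)$-timing.
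\end{proof}

\begin{defi}
An \emph{ordinal game} is given by a number $n$ and a finite zero-sum game tree with rational payoffs and chance probabilities. Dealer moves at the root, all other moves are made by Chance or Gambler, and Gambler has perfect recall. Each node $v$ of Gambler has a set $S_v\subseteq[n]$. If $u$ is his last node before $v$, we require $S_u\subseteq S_v$. The size of $S_v$ and the positions of $S_u$ within it must depend only on the information set of $v$.

In the range $[N]$, Dealer chooses an $n$-tuple $x$ in $[N]$ together with her move, and at $v$ Gambler is shown $x_{S_v}$. We let $\val(N)$ be the value for Gambler, and $\val_0$ the value when no numbers are shown.
\end{defi}

This includes the game in~\cite{NoF}. It also includes the online ordinal problems of~\cite{GST} with finitely many actions and rational data, whether the ranking of the elements is chosen by Chance or by Dealer. There $\val_0$ is the performance of the best comparison-based algorithm. As Gambler can ignore the numbers, $\val(N)\geq\val_0$.

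\begin{prop}\label{prop:ordinal}
From an ordinal game we can compute a consistent system $T$ with $e_T(N)=\Theta(\val(N)-\val_0)$.
\end{prop}
\begin{proof}
We use the sequence form~\cite{vS}. A \emph{sequence} is either $\emptyset$ or a pair $(H,a)$ of an information set of Gambler and an action there. For a leaf $\ell$, let $p(\ell)$ be Dealer's move, $\sigma(\ell)$ Gambler's last sequence, and $S(\ell)$ the last set shown. Let $c(\ell)$ be his payoff times the product of the chance probabilities. For an information set $H$, let $\sigma(H)$ be the sequence leading to it, and $S(H)$ the positions of the previously shown numbers among those shown at $H$.

The unknowns are a measure $\mu_p\geq0$ on $n$-tuples for each move $p$ of Dealer, and a signed measure $z_H$ on the tuples that can be shown at $H$. Put
\[
F_\sigma=\sum_{\sigma(\ell)=\sigma}c(\ell)\,(\mu_{p(\ell)})_{S(\ell)}+\sum_{\sigma(H)=\sigma}(z_H)_{S(H)}.
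\]
The system says that $\sum_p\|\mu_p\|=1$, that $F_{(H,a)}\leq z_H$ pointwise, and that $F_\emptyset\leq\val_0$.

Given $\mu$, backward induction defines $z^*_H=\max_aF^*_{(H,a)}$, and $F^*_\emptyset$ is the payoff of a best response to $\mu$. An optimal strategy for Dealer therefore gives $e_T(N)\leq\val(N)-\val_0$. The same argument without numbers solves the blind version. Conversely, if $(\mu,z)$ has error $\epsilon$, induction from the leaves shows that the positive part of $z_H^*-z_H$ has norm $O(\epsilon)$. Hence $F^*_\emptyset\leq\val_0+O(\epsilon)$, and normalising $\mu$ gives $\val(N)\leq\val_0+O(\epsilon)$.
\end{proof}

\section{Properties of binary expansions}\label{sec:props}

From now on $T=(A,b)$ is a system of width $d$. We identify $[2^L]$ with the binary words of length $L$ in lexicographic order, and number the places from $L$ (most significant) down to $1$. Let $\lambda(x,y)$ be the highest place where $x$ and $y$ differ. For $x<y<z$ we have
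\begin{equation}\label{eq:lambda}
\lambda(x,y)\neq\lambda(y,z)\qquad\text{and}\qquad\lambda(x,z)=\max(\lambda(x,y),\lambda(y,z)).
\end{equation}
The \emph{profile} of an $n$-tuple $x$ is the sequence $\lambda$ with $\lambda_i=\lambda(x_i,x_{i+1})$ for $i\in[n-1]$. By (\ref{eq:lambda}), every interval of a profile has a unique maximum.

Let $\lambda\in[L]^{n-1}$ be any sequence with this property. A \emph{node} of $\lambda$ is a pair $(\ell,U)$, where $\ell\in[L]$ and $U$ is a maximal non-empty interval of $[n]$ such that $\lambda_i\leq\ell$ whenever $i,i+1\in U$. The node is \emph{branching} if $\lambda_i=\ell$ for one such $i$, which is then unique, and \emph{straight} otherwise. There are at most $nL$ nodes, and fewer than $n$ of them are branching if $n\geq 1$.

\begin{prop}\label{prop:bits}
The $n$-tuples with profile $\lambda$ correspond bijectively to the choices of one bit $\beta_u$ for each straight node $u$.
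\end{prop}
\begin{proof}
If $x$ has profile $\lambda$, then the nodes $(\ell,U)$ are the maximal groups of entries that agree above place $\ell$. At a straight node these entries have a common bit in place $\ell$. At a branching node with $\lambda_i=\ell$, those up to $x_i$ have bit $0$ and the others have bit $1$. Conversely, if we fill in the bits by these rules, then $x_i$ and $x_{i+1}$ agree above place $\lambda_i$ and have bits $0$ and $1$ in that place.
\end{proof}

The \emph{class} of $(p,x)\in P[2^L]$ is $\pi(p,x)=(p,\lambda)$, where $\lambda$ is the profile of $x$. A profile is determined by its set of values and its order pattern, that is, the outcomes of all comparisons between its entries. Whether a sequence is a profile depends only on the pattern. So the classes form a set $P'[L]$, where a label in $P'$ is a label in $P$ together with a pattern. We define $Q'$ in the same way. By (\ref{eq:lambda}), the profile of $x_S$ is obtained by taking maxima over intervals of $\lambda$. Hence there is a natural map $A'$ from $P'$ to $Q'$ with
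\[
\pi A=A'\pi.
\]

\begin{defi}
The \emph{derived system} is $T'=(A',\pi b)$. It has width at most $\max(d-1,0)$. We write $T^{(0)}=T$ and $T^{(j+1)}=(T^{(j)})'$.
\end{defi}

The derived system forgets the bits at the straight nodes. We also need a relaxation that remembers a little about them. Let $\mu$ be a signed measure on $P[2^L]$ or $Q[2^L]$. For a class $(p,\lambda)$ and a set $J$ of at most $d$ straight nodes, the corresponding \emph{moment} is
\[
\m\mu(p,\lambda,J)=\sum_{x\text{ with profile }\lambda}\mu(p,x)\prod_{u\in J}\beta_u(x).
\]
There are only $L^{O(1)}$ moments.

\begin{defi}
A \emph{low-degree solution} of $T$ is a signed measure $\mu$ on $P[2^L]$, for some $L\geq1$, such that
\begin{enumerate}
\item on each class, $\mu$ either vanishes identically or has positive total mass, and
\item $\m(A\mu-b)=0$.
\end{enumerate}
\end{defi}

Every $\mu\geq0$ satisfies the first requirement. We end the section with a standard fact about linear programs.

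\begin{prop}\label{prop:cramer}
Let $M$ be an integer matrix with $k$ rows and let $c$ be an integer vector, all entries being at most $K\geq1$ in absolute value. Then $\min_{\mu\geq0}\|M\mu-c\|$ is either $0$ or at least $(kK)^{-k}$, and it is attained by some $\mu$ with $\|\mu\|\leq k(kK)^k$.
\end{prop}
\begin{proof}
Minimise $\|s\|+\|s'\|$ subject to $M\mu+s-s'=c$ and $\mu,s,s'\geq0$. An optimal basic solution has at most $k$ non-zero coordinates. By Cramer's rule each is a ratio of two non-zero integers of absolute value at most $k!K^k$.
\end{proof}

The number of columns does not appear in these bounds. Our matrices will have bounded entries with a fixed common denominator, so the proposition applies after scaling.

\section{Construction}\label{sec:construction}

Both constructions stretch the binary tree at random. Suppose that for each binary word $u$ of length less than $L$ we have a pair of integers $a_u=(a_u^0,a_u^1)$ with $a_u^0<a_u^1$. Define $g_a:[2^L]\to\Z^L$ as follows: if a word has prefix $u$ above place $\ell$ and bit $\beta$ in place $\ell$, then its image has $a_u^\beta$ in place $\ell$. This map is increasing for the lexicographic order.

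For a tuple $x$, the words $u$ that are prefixes of its entries correspond to the nodes of its profile. The image $g_a(x)$ is determined by the pair $a_u$ at each branching node and the number $a_u^{\beta_u}$ at each straight node. We call these the \emph{data} of $g_a(x)$. The map from data to tuples depends only on the class of $x$.

If $\Phi$ is a signed measure on the choices $a$, with finite norm and total mass $1$, we write $\Phi\mu=\sum_a\Phi(a)\,g_a\mu$. As $A$ commutes with each $g_a$ and $g_ab=b$, we have
\begin{equation}\label{eq:commute}
A\Phi\mu-b=\Phi(A\mu-b).
\end{equation}

\begin{lemm}\label{lemm:stepup}
There is an integer $C$ such that $e_T(2^{L^C})\leq e_{T'}(L)+2^{-L}$ for all $L\geq2$.
\end{lemm}
\begin{proof}
Let the $a_u^0$ be independent and uniform on $[K]$, let $a_u^1=a_u^0+1$, and let $\Phi$ be the law of $a$. Changing one bit $\beta_u$ changes the law of the data by $2/K$ in norm. So for $x$ and $y$ in the same class,
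\begin{equation}\label{eq:sameclass}
\|\Phi x-\Phi y\|\leq 2dL/K.
\end{equation}
By Proposition~\ref{prop:cramer}, $T'$ has an optimal measure $\nu$ on $P'[L]$ with $\|\nu\|\leq2^{L^{O(1)}}$. Choose $\mu\geq0$ on $P[2^L]$ with $\pi\mu=\nu$, and put $r=A\mu-b$. Then $\|\pi r\|=e_{T'}(L)$ and $\|r\|\leq2^{L^{O(1)}}$. Moving all the mass of $r$ in each class to one representative, we get from (\ref{eq:sameclass}) that
\[
\|\Phi r\|\leq\|\pi r\|+2dL\|r\|/K.
\]
Some $K\leq2^{L^{O(1)}}$ makes the last term at most $2^{-L}$. The measure $\Phi\mu$ is non-negative and uses an ordered set of size $(K+1)^L$, so the lemma follows from (\ref{eq:commute}).
\end{proof}

The error $1/K$ above comes from the fact that the two ends of an increasing pair cannot have the same law. For signed measures they can: the combination $(-1,0)+(0,1)-(-1,1)$ has both marginals equal to the unit mass at $0$. We now use this to cancel the errors exactly.

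\begin{lemm}\label{lemm:construction}
If $T$ has a low-degree solution, then $e_T(N)\leq2^{-N^{\Omega(1)}}$.
\end{lemm}
\begin{proof}
Let $\mu$ be a low-degree solution on $P[2^L]$, and let $\eta\in(0,1)$ be a constant to be chosen later. Let $w$ be the probability measure on $\Z$ with $w(t)$ proportional to $(1+\eta)^{-|t|}$. Define two measures on increasing pairs, both of total mass $1$:
\begin{align*}
\iota&=\sum_{t\in\Z} w(t)\big[(t-1,t)+(t,t+1)-(t-1,t+1)\big],\\
\kappa&=\frac13\sum_{t\in\Z} w(t)\big[(t-1,t)+(t,t+1)+(t-1,t+1)\big].
\end{align*}
Both marginals of $\iota$ are $w$. The marginals of $\kappa$ are averages of $w$ and its shifts by $\pm1$. Put $\Delta=\kappa-\iota$, and let $\Delta^0$ and $\Delta^1$ be its left and right marginals. Then $\Delta$ has total mass $0$, and pointwise
\begin{equation}\label{eq:dominate}
|\iota|\leq3\kappa,\qquad|\Delta|\leq4\kappa,\qquad|\Delta^0|,|\Delta^1|\leq\eta w.
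\end{equation}
Choosing all the pairs $a_u$ independently from $\kappa$ would give the measure $\bigotimes_u(\iota+\Delta)$. We keep only the terms of this product with at most $d$ factors $\Delta$:
\[
\Phi=\sum_{|V|\leq d}\ \bigotimes_{u\in V}\Delta\otimes\bigotimes_{u\notin V}\iota.
\]
Here $V$ ranges over sets of words of length less than $L$. The measure $\Phi$ has finite norm and total mass $1$.

Fix a class and a tuple $x$ in it. To find $\Phi x$, we sum out the pairs $a_u$ for which $u$ is not a node of $x$. This kills every term where $V$ contains such a $u$. So the data of $g_a(x)$ have the signed law
\begin{equation}\label{eq:law}
\sum_{|V|\leq d}\ \bigotimes_{\substack{u\text{ branching}\\u\in V}}\Delta\ \otimes\bigotimes_{\substack{u\text{ branching}\\u\notin V}}\iota\ \otimes\bigotimes_{\substack{u\text{ straight}\\u\in V}}\Delta^{\beta_u}\ \otimes\bigotimes_{\substack{u\text{ straight}\\u\notin V}}w,
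\end{equation}
where $V$ now ranges over sets of nodes.

First we show that $\Phi\mu$ solves the equations exactly. Since $\Delta^\beta=\Delta^0+\beta(\Delta^1-\Delta^0)$, the expression (\ref{eq:law}) is a multilinear polynomial of degree at most $d$ in the bits $\beta_u$. Its coefficients are measures that depend only on the class. Thus, for any $r$ on $Q[2^L]$, the measure $\Phi r$ is a linear function of the moments $\m r$. As $\m(A\mu-b)=0$, equation (\ref{eq:commute}) gives $A\Phi\mu=b$.

Next we show that $\Phi\mu\geq0$. There are at most $d$ branching nodes, so the terms of (\ref{eq:law}) where $V$ contains no straight node add up to
\[
\rho=\bigotimes_{u\text{ branching}}\kappa\ \otimes\bigotimes_{u\text{ straight}}w.
\]
This probability measure depends only on the class. There are at most $2^{dL}$ other terms, and by (\ref{eq:dominate}) each is pointwise at most $4^d\eta\rho$ in absolute value. Suppose that $\mu$ does not vanish on the class, and let $s>0$ be its total mass there. Then the contribution of the class to $\Phi\mu$ is the image of a measure that lies between
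\[
\big(s-2^{dL}4^d\eta\|\mu\|\big)\rho\qquad\text{and}\qquad\big(s+2^{dL}4^d\eta\|\mu\|\big)\rho.
\]
We choose $\eta$ so small that the first factor is positive for each of the finitely many such classes.

Now $\Phi\mu$ is an exact non-negative solution over $\Z^L$. By the upper bound just given, discarding the tuples with an entry outside $\{-K,\dots,K\}^L$ removes mass $O((1+\eta)^{-K})$. Hence $e_T((2K+1)^L)=O((1+\eta)^{-K})$ as $K\to\infty$. Since $L$ and $\eta$ are constants, this proves the lemma.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{prop}\label{prop:stepdown}
We have $e_{T'}(L)\leq e_T(2^L)$. Furthermore, $e_T(N)$ is either $0$ or at least $2^{-N^{O(1)}}$.
\end{prop}
\begin{proof}
If $\mu\geq0$, then $\pi\mu\geq0$ and $\|A'\pi\mu-\pi b\|=\|\pi(A\mu-b)\|\leq\|A\mu-b\|$. The second statement is Proposition~\ref{prop:cramer} with $O(N^d)$ rows.
\end{proof}

\begin{lemm}\label{lemm:lower}
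If $T$ has no low-degree solution, then $e_T(N)\geq2^{-(\log N)^{O(1)}}$.
\end{lemm}
\begin{proof}
Let $L=\lceil\log N\rceil$. No $\mu\geq0$ on $P[2^L]$ satisfies $\m A\mu=\m b$. The matrix $\m A$ has $L^{O(1)}$ rows, and each entry is a sum of some of the coefficients $a_{p,q,S}$. So Proposition~\ref{prop:cramer} gives $\|\m(A\mu-b)\|\geq2^{-L^{O(1)}}$ for all $\mu\geq0$. Since $\|\m r\|\leq L^{O(1)}\|r\|$ for every $r$, we get $e_T(N)\geq e_T(2^L)\geq2^{-L^{O(1)}}$.
\end{proof}

Lemmas~\ref{lemm:construction} and~\ref{lemm:lower} together form the gap theorem from the introduction. We can now prove the classification.

\begin{theo}\label{theo:main}
Let $T$ be a consistent system of width $d$. There is a least $h$ such that $T^{(h)}$ has a low-degree solution, and $h\leq d$. Either $e_T(N)=0$ for all large $N$, in which case $h=0$, or
\[
e_T(N)=2^{-\left(\log^hN\right)^{\Theta(1)}}.
\]
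In the second case, the least $N$ with $e_T(N)\leq\epsilon$ has height $h$.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:stepdown} all the $T^{(j)}$ are consistent. The system $T^{(d)}$ has width $0$, so its error is constant and hence zero. An exact non-negative solution is a low-degree solution. This shows that $h\leq d$, and that $h=0$ if $e_T$ ever vanishes. Assume that $e_T$ never vanishes.

For the upper bound, Lemma~\ref{lemm:construction} gives $e_{T^{(h)}}(N)\leq2^{-N^{\Omega(1)}}$. Suppose that a system $R$ satisfies $e_{R'}(L)\leq2^{-(\log^jL)^{\Omega(1)}}$. Then Lemma~\ref{lemm:stepup} with $L=\lfloor(\log N)^{1/C}\rfloor$ gives $e_R(N)\leq2^{-(\log^{j+1}N)^{\Omega(1)}}$. We apply this $h$ times.

If $h=0$, the lower bound is the second part of Proposition~\ref{prop:stepdown}. If $h\geq1$, Lemma~\ref{lemm:lower} gives $e_{T^{(h-1)}}(N)\geq2^{-(\log N)^{O(1)}}$, and we apply the inequality $e_R(N)\geq e_{R'}(\lceil\log N\rceil)$ a further $h-1$ times. The last statement follows by solving both bounds for $N$.
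\end{proof}

\begin{coro}\label{coro:timing}
Let $\Gamma$ be a finite extensive form game with perfect recall and at most $D$ nodes on each path from the root. Either $\Gamma$ is exactly timeable, or $N_\Gamma(\epsilon)$ has height $h$ for some $h\in[D]$.
\end{coro}
\begin{proof}
By Proposition~\ref{prop:timing} and Theorem~\ref{theo:main}, we only need to exclude $h=0$. If $\Gamma$ is not exactly timeable, then contracting each information set to a point creates a directed cycle~\cite[Theorem 1]{Time}. Follow this cycle in an $\epsilon$-timing in $[N]$. The expected time rises by at least $1$ along each edge, and falls by at most $\epsilon N$ inside each information set. Hence $N\geq\frac1\epsilon$.
\end{proof}

\begin{coro}\label{coro:ordinal}
For every ordinal game, either $\val(N)=\val_0$ for all large $N$, or there is an integer $h\geq0$ such that $\val(N)-\val_0=2^{-(\log^hN)^{\Theta(1)}}$.
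\end{coro}
\begin{proof}
Combine Proposition~\ref{prop:ordinal} and Theorem~\ref{theo:main}.
\end{proof}

\section{Computing the height}\label{sec:computing}

To find $h$ we must decide whether a system has a low-degree solution, and the definition gives no bound on $L$. We first restate this as a question about tuples of rational numbers.

\begin{defi}
A \emph{guarded system} is a system $(A,b)$ together with a natural map $B$ from a further label set $F$ to $Q$. Each $(f,y)\in F[I]$ has a \emph{guard} $(p,y_S)\in P[I]$, where $p$ and $S$ depend only on $f$. A pair of finitely supported measures $\mu$ on $P[\Q]$ and $\xi$ on $F[\Q]$ is \emph{admissible} if $\mu\geq0$ and the signed measure $\xi$ vanishes at every element whose guard has $\mu$-mass zero. It is a \emph{solution} if also $A\mu+B\xi=b$.
\end{defi}

\begin{prop}\label{prop:guarded}
From $T$ we can compute a guarded system that has a solution if and only if $T$ has a low-degree solution.
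\end{prop}
\begin{proof}
A triple $(p,\lambda,J)$ indexing a moment is determined by the set of places occurring in $\lambda$ and $J$, together with a bounded amount of information about their pattern. So these triples form a set $P^\sharp[L]$, and likewise we get $Q^\sharp[L]$. We claim that $\m A=A^\sharp\m$ for a natural map $A^\sharp$.

Let $x$ have profile $\lambda$, and let $\lambda'$ be the profile of $x_S$. The nodes of $x_S$ correspond to the nodes $(\ell,U)$ of $x$ for which $U$ meets $S$. A straight node stays straight and keeps its bit. A branching node either stays branching, or becomes straight with a bit determined by $\lambda$ and $S$. Let $E$ be the set of branching nodes that become straight with bit $1$. Then $\m(q,x_S)$ is obtained from $\m(p,x)$ by the linear map that sends $(p,\lambda,J)$ to $0$ if some node in $J$ misses $S$, and otherwise to
\[
\sum_{E'\subseteq E,\ |J|+|E'|\leq d}(q,\lambda',J\cup E').
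\]
This formula depends only on the order of the places involved, which proves the claim.

Take the triples with $J=\emptyset$ as the non-negative unknowns, and let $(p,\lambda,\emptyset)$ guard each $(p,\lambda,J)$ with $J\neq\emptyset$. The equations are given by $A^\sharp$ and $\m b$. The moments of a low-degree solution solve this guarded system.

Conversely, a solution of the guarded system uses finitely many rationals, which we identify with $[L]$. On each class, any prescribed moments are attained by a signed measure on the tuples with at most $d$ bits $\beta_u$ equal to $1$, because the equations for this are triangular with respect to inclusion. On classes where all prescribed moments vanish we take the zero measure. The result is a low-degree solution.
\end{proof}

We need the following extension of the signed pair from Section~\ref{sec:construction}. It says that with negative probabilities, Dealer could hide the ranks perfectly.

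\begin{prop}\label{prop:signed}
For every $n$ and every non-empty open interval of $\Q$, there are finitely supported signed measures $\iota_k$ on the $k$-tuples in the interval, $0\leq k\leq n$, such that $\iota_0=1$ and deleting any coordinate of $\iota_k$ gives $\iota_{k-1}$.
\end{prop}
\begin{proof}
Choose a point $t$ in the interval. By induction there are such families $\alpha_0,\dots,\alpha_{n-1}$ to the left of $t$ and $\omega_0,\dots,\omega_{n-1}$ to the right of $t$. For $1\leq k\leq n$ put
\[
\iota_k=\sum_{i=0}^{k-1}\alpha_i\otimes t\otimes\omega_{k-1-i}-\sum_{i=1}^{k-1}\alpha_i\otimes\omega_{k-i}.
\]
The case $k=1$ is clear. For $k\geq2$, deleting coordinate $s$ turns each of the two sums into the corresponding sum for $k-1$, plus the term $\alpha_{s-1}\otimes\omega_{k-s}$. These two extra terms cancel.
\end{proof}

Let $G$ be the group of increasing bijections of $\Q$, with the topology of pointwise convergence on the discrete set $\Q$. A theorem of Pestov~\cite{Pestov} says that every continuous action of $G$ on a non-empty compact Hausdorff space has a fixed point. For a labelled tuple $c$, let $G_c$ be the subgroup that fixes the entries of $c$. It has finitely many orbits on the tuples of each length.

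\begin{lemm}\label{lemm:decide}
It is decidable whether a guarded system has a solution.
\end{lemm}
\begin{proof}
Add to $P$ a label $*$ of length $0$ that guards nothing, and put $A*=-b$. A \emph{certificate} consists of a set $P_0\subseteq P$ containing $*$, a $G$-invariant total preorder $\preceq$ on $P_0[\Q]$, and for each $c\in P_0[\Q]$ a $G_c$-invariant real function $f_c$ on $Q[\Q]$. We require that
\begin{enumerate}
\item $\langle f_c,Ac\rangle>0$, and
\item if $c'\in P[\Q]$ lies outside $P_0[\Q]$ or satisfies $c'\preceq c$, then $\langle f_c,Ac'\rangle\geq0$, and $\langle f_c,By\rangle=0$ for every $y$ guarded by $c'$.
\end{enumerate}
We can decide whether a certificate exists. There are finitely many sets $P_0$ and finitely many invariant relations, and being a total preorder can be checked on the finitely many orbits of triples. By invariance it is enough to find $f_c$ for one $c$ of each label, and this is a finite linear program. We show that a certificate exists if and only if there is no solution.

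Suppose that we have both a certificate and a solution. Setting $\mu(*)=1$ gives $A\mu+B\xi=0$. Let $c$ be $\preceq$-maximal among the elements of $P_0[\Q]$ in the support of $\mu$. Then $\langle f_c,A\mu+B\xi\rangle>0$, a contradiction.

Now suppose that there is no solution. Let $W$ be the space of finitely supported signed measures on $Q[\Q]$. The vectors $A\mu+B\xi$, for admissible pairs not using $*$, form a $G$-invariant convex cone $\mathcal C\subseteq W$ with $b\notin\mathcal C$. By Zorn's lemma there is a maximal convex cone $\mathcal K\supseteq\mathcal C$ with $b\notin\mathcal K$. It satisfies $\mathcal K\cup-\mathcal K=W$. Indeed, if $v,-v\notin\mathcal K$, then $b=k+sv=k'-tv$ with $k,k'\in\mathcal K$ and $s,t>0$, and so $(s+t)b=tk+sk'\in\mathcal K$.

The convex cones $\mathcal K\supseteq\mathcal C$ with $b\notin\mathcal K$ and $\mathcal K\cup-\mathcal K=W$ thus form a non-empty closed subset of $\{0,1\}^W$. The group $G$ acts continuously on it, because vectors in $W$ have finite support. By Pestov's theorem we may take $\mathcal K$ to be $G$-invariant. Write $v\leq v'$ if $v'-v\in\mathcal K$. This is an invariant total preorder on $W$, and $Ac\geq0$ for all $c$, including $*$.

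Let $P_0$ consist of the labels for which $Ac\leq0$ fails. It contains $*$ since $b\notin\mathcal K$. Define $c'\preceq c$ to mean $Ac'\leq Ac$. Fix $c\in P_0[\Q]$, and let $W_c$ be the subspace of those $v$ with $-tAc\leq v\leq tAc$ for some real $t>0$. For $v\in W_c$ there is a unique real number $\varphi(v)$ such that
\[
(\varphi(v)-s)Ac\leq v\leq(\varphi(v)+s)Ac\qquad\text{for all }s>0.
\]
The function $\varphi$ is linear, monotone and $G_c$-invariant, and $\varphi(Ac)=1$. If $c'$ is as in the second requirement, then $0\leq Ac'\leq Ac$, so $Ac'\in W_c$ and $\varphi(Ac')\geq0$. If $c'$ guards $y$, then $Ac'-tBy\in\mathcal C$ for every real $t$. Hence $tBy\leq Ac$ for every real $t$, so $By\in W_c$ and $\varphi(By)=0$.

It remains to represent $\varphi$ by a $G_c$-invariant function $f_c$. For this it is enough to show that $\varphi(v)=0$ whenever $v\in W_c$ has total mass $0$ on each $G_c$-orbit, since $\varphi$ is then a linear function of the masses of the orbits. The entries of $c$ cut $\Q$ into open intervals. In each interval, map the numbers that occur in the support of $v$ to a tuple drawn from the measure of Proposition~\ref{prop:signed}, independently for different intervals. Extending each resulting map to an element of $G_c$, we get a finite signed combination $\Psi$ of elements of $G_c$ with total mass $1$. For $(q,x)$ in the support of $v$, the measure $\Psi(q,x)$ depends only on the $G_c$-orbit of $(q,x)$. Therefore $\Psi v=0$, and $\varphi(v)=\varphi(\Psi v)=0$.
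\end{proof}

\begin{theo}\label{theo:compute}
There is an algorithm that, given a system, decides whether it is consistent. If it is, the algorithm decides which case of Theorem~\ref{theo:main} holds and computes $h$. The same is true for Corollaries~\ref{coro:timing} and~\ref{coro:ordinal}.
\end{theo}
\begin{proof}
Consistency is decided by Proposition~\ref{prop:blind}. Lemma~\ref{lemm:decide} with $F=\emptyset$ decides whether $e_T$ ever vanishes. To find $h$, apply Proposition~\ref{prop:guarded} and Lemma~\ref{lemm:decide} to $T^{(0)},\dots,T^{(d)}$. The systems for the games are computable by Propositions~\ref{prop:timing} and~\ref{prop:ordinal}.
\end{proof}

\section{The top of the tower}\label{sec:top}

In Theorem~\ref{theo:jak} the exponent in (\ref{eq:height}) is $1$. We now show that the exponent $2$ also occurs, both for a timing problem and for systems of every positive height.

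For $n\geq3$, let $M_n(\epsilon)$ be the least $N$ for which there are random $n$-tuples $X,Y,Z$ in $[N]$ such that the members of each of the following two groups are pairwise $\epsilon$-indistinguishable:
\begin{enumerate}
\item $X_{-i}$ for $i\neq n-1$, $\ Y_{-i}$ for $i\leq n-2$, and $Z_{-i}$ for $i\leq n-1$;
\item $X_{-(n-1)}$, $Y_{-(n-1)}$ and $Y_{-n}$.
\end{enumerate}
Up to a constant factor in $\epsilon$, this is a consistent system.

We also define a game $\Gamma_0$ with players $1,2,3,4$. Chance chooses one of three lines, and along these lines the players move in the orders
\[
1,2,2,3,3,1\qquad\qquad 2,1,1,4,4,2\qquad\qquad 3,1,4,3,1,4.
\]
A move either continues along the line or ends the game. For each player, the first nodes in the lines form one information set, and the second nodes form another.

\begin{prop}\label{prop:n3}
Both $N_{\Gamma_0}(\epsilon)$ and $M_3(\epsilon)$ are $2^{\Theta((\log(1/\epsilon))^2)}$. For $M_3$ this remains true if $Z$ is omitted.
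\end{prop}
\begin{proof}
First we bound $M_3$ from above. Let $K=\lceil\frac1\epsilon\rceil$ and $k=\lceil\lge\rceil$. Let $D_i$ be uniform on $[K^{i+1}]$, and let $H$ be the minimum of $k$ and a variable that equals $i\geq1$ with probability $2^{-i}$. Each of $X,Y,Z$ starts at a uniform point of $[K^{k+2}]$. The two gaps of $Y$ are $(D_H,D_{H-1})$, and those of $Z$ are $(1,D_{H-1})$. The gaps of $X$ are $(D_H,D_0)$ or $(D_0,D_H)$, according to a fair coin. All these choices are independent.

Adding an independent number in $[K^i]$ to a uniform variable on $[K^{i+1}]$ changes its law by at most $\epsilon$ in total variation. Also, the even mixture of $0$ and $H$ is within $2^{-k}$ of $H-1$. So up to $O(\epsilon)$, each pair in the first group consists of a uniform starting point and an independent gap $D_{H-1}$. The same holds for the second group with the gap $D_H$. All values are at most $3K^{k+2}=2^{O((\log(1/\epsilon))^2)}$.

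Next we turn any suitable $X$ and $Y$ in $[N]$ into an $O(\epsilon)$-timing of $\Gamma_0$ in $[O(N/\epsilon)]$. Split each line into three consecutive pairs of moves. In the first two lines, play the $j$'th pair at times $(K+1)Y_j+U_j$ and $(K+1)Y_j+U_j+1$, where the $U_j$ are independent and uniform on $[K]$. In the third line use $X$ instead of $Y$. The root gets time $1$, and each leaf comes one step after its parent. Players $1$ and $2$ always see a pair from the second group, and players $3$ and $4$ always see a pair from the first group. The $U_j$ hide the extra $+1$ up to $O(\epsilon)$.

It remains to bound $N_{\Gamma_0}$ from below. Take an $\epsilon$-timing in $[N]$, where we may assume $\log N\leq(\lge)^2$. Let $g_j^i$ be the time between the two moves of player $j$ in line $i$. For fixed $j$ these variables are $\epsilon$-indistinguishable, and the orders of the moves give
\[
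g_1^1\geq g_2^1+g_3^1,\qquad g_2^2\geq g_1^2+g_4^2,\qquad g_1^3\leq g_3^3+g_4^3.
\]
By indistinguishability,
\[
\E\log(g_1^1/g_2^1)+\E\log(g_2^2/g_1^2)\leq2\epsilon\log N.
\]
Both logarithms are non-negative, and $\log(1+s)\geq s$ for $s\in[0,1]$. So by Markov's inequality, each of the events $g_3^1\geq\epsilon^{1/3}g_1^1$ and $g_4^2\geq\epsilon^{1/3}g_1^2$ has probability at most $2\epsilon^{2/3}\log N\leq\sqrt\epsilon$. Put $\tau(t)=\Pr(g_1^3\geq t)$ and $\theta=\epsilon^{-1/3}/2$. Then
\begin{align*}
\tau(t)&\leq\Pr(g_3^1\geq t/2)+\Pr(g_4^2\geq t/2)+2\epsilon\\
&\leq\Pr(g_1^1\geq\theta t)+\Pr(g_1^2\geq\theta t)+2\epsilon+2\sqrt\epsilon\\
&\leq2\tau(\theta t)+6\sqrt\epsilon.
\end{align*}
As $\tau(1)=1$, induction gives $\tau(\theta^j)\geq2^{-j}-6\sqrt\epsilon$. This is positive for $j=\lfloor\frac13\lge\rfloor$, so $N\geq\theta^j=2^{\Omega((\log(1/\epsilon))^2)}$.
\end{proof}

\begin{theo}\label{theo:top}
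For every $n\geq3$ we have $M_n(\epsilon)=\exp_2^{n-2}\left(\Theta\left((\lge)^2\right)\right)$.
\end{theo}
\begin{proof}
We use induction on $n$, so let $n\geq4$. Call a tuple \emph{widening} if its profile is increasing. This holds if and only if all its consecutive triples are widening. By (\ref{eq:lambda}), if $x$ is widening with profile $\lambda$, then $x_{-i}$ is widening with profile $\lambda_{-\max(i-1,1)}$. The map $i\mapsto\max(i-1,1)$ takes the two groups for $n$ onto the two groups for $n-1$.

For the upper bound, take a solution for $n-1$ in $[L]$. Choose widening $n$-tuples in $[2^L]$ that have its three tuples as profiles, and apply the random map from Lemma~\ref{lemm:stepup} with $K=\lceil L/\epsilon\rceil$. By (\ref{eq:sameclass}), the result is a solution for $n$ with error $O(\epsilon)$ in a range of size $(K+1)^L$. This gives the required bound.

For the lower bound, take a solution for $n$ in $[2^L]$, and put $V_i=\lambda(Z_i,Z_n)$ for $i\in[n-1]$. The sequence $V$ is non-increasing. Each $V_{-i}$ is the same function of $Z_{-i}$, so the $V_{-i}$ are $\epsilon$-indistinguishable. Hence the event $V_1=V_{n-1}$, which is contained in each event $V_i=V_{i+1}$, has the same probability as each of them up to $O(\epsilon)$. So with probability $1-O(\epsilon)$, the sequence $V$ is constant or strictly decreasing.

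Suppose that $V$ is strictly decreasing with probability at least $\sqrt\epsilon$. Except with probability $O(\epsilon)$, this event can be read off from any $V_{-i}$. Conditioned on it, the $V_{-i}$ are therefore $O(\sqrt\epsilon)$-indistinguishable. Theorem~\ref{theo:jak} then gives $L\geq\exp_2^{n-3}(\Omega(\epsilon^{-1/2}))$, which is more than we need.

Otherwise $V$ is constant with probability $1-O(\sqrt\epsilon)$. The following statements all hold with such probability. As $V_{n-2}=V_{n-1}$, the last triple of $Z$ is widening. Comparing $Z_{-1}$ with $X_{-1}$, so is the last triple of $X$. Comparing $X_{-1}$ with $X_{-n}$, so are all consecutive triples of $X$. Thus $X$ is widening, and hence so is every member of either group. In particular $Y_{-1}$ and $Y_{-n}$ are widening, so $Y$ is. If $n\geq5$, then $Z_{-1}$ and $Z_{-(n-1)}$ contain all consecutive triples of $Z$, so $Z$ is widening too.

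Take the profiles of $X,Y,Z$, replacing any that is not increasing by $(1,\dots,n-1)$. They form a solution for $n-1$ in $[L]$ with error $O(\sqrt\epsilon)$, where we omit $Z$ if $n=4$. By induction, or by Proposition~\ref{prop:n3} if $n=4$, we get $L\geq\exp_2^{n-3}(\Omega((\lge)^2))$.
\end{proof}

\section{Conclusion}
Every finite game with perfect recall can either be timed exactly, or has a timing cost whose tower height is well defined and can be computed from the game tree. The same alternative holds for the range that Dealer needs in an ordinal game. For example, we can decide whether a game can be timed in quasi-polynomial time, and if it cannot, then it needs time $\exp_2^2((\lge)^{\Omega(1)})$ for all small $\epsilon$.

We have not determined the exponent at the top of the tower, and we have made no attempt to make the algorithm efficient. It would be interesting to know whether every system has an exact exponent $\alpha$, with $(\lge)^{\alpha+o(1)}$ on top, and which values of $\alpha$ can occur for games.

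\end{document}
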